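\documentclass[reqno]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\LARGE \bf A Short Proof That Twofold Translative Tiles}

\medskip
\centerline{\LARGE \bf in Three-Dimensional Space Are Parallelohedra}

\vspace{1cm}
\centerline{\begin{minipage}{12cm}
{\bf Abstract.} We give a short proof of a theorem of Han, Yang, Sriamorn and Zong: {\it A convex body whose translates tile $\mathbb{E}^3$ with multiplicity two is a parallelohedron.} If a tile has a belt of eight or more facets, then three steps around each of two opposite edges of a facet lead to two further tiles which overlap it at the same place. No angle formula and no distinction of cases is needed.
\end{minipage}}

\vspace{0.4cm}
\hspace{1.1cm}{2010 MSC: 52C22, 05B45, 52C17}

\vspace{1cm}
\noindent
{\Large\bf 1. Introduction}

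\bigskip\noindent
Let $K$ be a convex body in $\mathbb{E}^n$, with interior $int(K)$ and boundary $\partial(K)$, and let $X$ be a discrete multiset. The translates $K+{\bf x}$ with ${\bf x}\in X$, counted with multiplicity, will be called {\it tiles}. They form a {\it $k$-fold translative tiling} if each point of the space lies in at least $k$ tiles and in the interiors of at most $k$ tiles. When such an $X$ exists, $K$ is a {\it $k$-fold translative tile}. When this is possible with $k=1$ and with a lattice as $X$, the body is a {\it parallelohedron}.

The case $k=1$ is classical. In 1885, Fedorov \cite{fedo} found the five types of parallelohedra in $\mathbb{E}^3$. In 1954, Venkov \cite{venk} characterized the onefold translative tiles of every dimension and showed that they are parallelohedra. McMullen \cite{mcmu} reached the same result independently in 1980.

For general $k$, Gravin, Robins and Shiryaev \cite{grs} showed in 2012 that a tile and all its facets have centers of symmetry. For rational polytopes they also proved that these symmetries suffice for a tiling of some multiplicity. Thus multiple tiles are far more plentiful than parallelohedra, and one asks for which $k$ new shapes first appear. In the plane, Yang and Zong \cite{yz} found the answer to be five. In 2016, Sriamorn \cite{sria} claimed that no new shape appears for $k=2$ in any dimension, but his argument has a gap (see \cite[Remark 1]{hysz}). In 2021, Han, Yang, Sriamorn and Zong \cite{hysz} established the three-dimensional case, and they went on to treat multiplicities up to five in \cite{hsyz34,hsyz5}. The purpose of this paper is to give a simpler proof of their twofold theorem.

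\medskip\noindent
{\bf Theorem 1.} {\it If a convex body is a twofold translative tile in $\mathbb{E}^3$, then it is a parallelohedron. Hence it belongs to one of Fedorov's five types: parallelotopes, hexagonal prisms, rhombic dodecahedra, elongated dodecahedra and truncated octahedra.}

\medskip
What has to be shown is that no belt has $2m\ge 8$ facets. In \cite{hysz}, the tiles around a point of an edge are partitioned into closed cycles, called adjacent wheels, and a formula of Yang and Zong gives their total angle. The cases $m\ge 6$, $m=5$ and $m=4$ are then excluded separately, the last two by determining the configuration around the edge. The theorem also follows from Lemmas 8 and 10 of \cite{hsyz34}, which again rest on the angle sums of complete wheels. Our proof never closes a wheel or computes a total angle. It exhibits three overlapping tiles directly, and all values of $m$ are covered by the inequality $3(m-1)>2m$.

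\medskip\noindent
{\bf Remark 1.} The ingredients have precedents. Passing from tile to tile around an edge, and noting that three consecutive angles exceed a full turn, occur in Sriamorn's modification \cite{sria} of McMullen's method. Our Lemma 4 is a weak form of \cite[Lemma 1]{yz} and of its spatial analogue \cite[Lemma 7]{hsyz34}, and its second step plays the role of \cite[Lemma 6]{hysz}. Such a lemma is applied at both ends of a side in some subcases of \cite{yz} and \cite{hsyz34}, to obtain higher multiplicities. What we add is a direct proof of the weak form, and the observation that this form alone, applied at both ends, gives Theorem 1. None of these earlier lemmas is used below.

\vspace{0.6cm}
\noindent
{\Large\bf 2. Preparations}

\medskip\noindent
We quote three standard results. The first holds for every multiplicity and the other two concern onefold tilings, so none of them restricts the belts of a twofold tile.

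\medskip\noindent
{\bf Definition 1.} A {\it zonotope} is a Minkowski sum of finitely many segments. The {\it belt} of an edge of a three-dimensional zonotope is the set of facets having a translate of it as an edge.

\medskip\noindent
{\bf Lemma 1 (Gravin, Robins and Shiryaev \cite{grs}).} {\it For every $k$, a $k$-fold translative tile in $\mathbb{E}^3$ is a zonotope.}

\medskip
This is Theorem 1.1 of \cite{grs} together with the comment following it. The elementary fact that such a tile is a polytope is proved in the appendix of \cite{liu}.

\medskip\noindent
{\bf Lemma 2 (Venkov \cite{venk} and McMullen \cite{mcmu}).} {\it A three-dimensional zonotope in which every belt has four or six facets is a parallelohedron.}

\medskip\noindent
{\bf Lemma 3 (Fedorov \cite{fedo}).} {\it Every parallelohedron in $\mathbb{E}^3$ belongs to one of the five types listed in Theorem 1.}

\medskip
Let $P$ be a three-dimensional zonotope. Its face with outer normal ${\bf u}$ is a translate of the sum of those generating segments which are orthogonal to ${\bf u}$. This has two immediate consequences.

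\medskip\noindent
{\bf (A)} Each facet $F$ is a Minkowski summand of $P$. Hence every point of $P$ lies in a translate of $F$ that is contained in $P$.

\smallskip\noindent
{\bf (B)} Call the direction of a given edge {\it vertical}, and let $\pi$ be the orthogonal projection along it. The belt of this edge consists of the vertical facets, and each of them has two vertical edges, which are translates of one another. If there are $2m$ such facets, their images are the sides of the centrally symmetric $2m$-gon $\pi(P)$.

\vspace{0.6cm}
\noindent
{\Large\bf 3. A Proof for Theorem 1}

\medskip\noindent
Let $P+X$ be a $k$-fold translative tiling of $\mathbb{E}^3$ by a zonotope, with ${\bf o}\in X$. Suppose that $P$ has a belt of $2m$ facets with $m\ge 4$, and regard it as vertical, as in (B).

Call a point {\it regular} if it lies on no nonvertical facet of any tile. Near a regular point of a tile $T$, the tile coincides with the vertical cylinder over $\pi(T)$. A bounded set meets only finitely many tiles, and a nonvertical facet meets a vertical line at most once. So a vertical segment has only finitely many points which are not regular.

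Fix a vertical facet $F$ of $P$, with vertical edges $G$ and $G+{\bf g}$. By the last observation, we can choose ${\bf v}\in G$ so that both ${\bf v}$ and ${\bf w}={\bf v}+{\bf g}$ are regular.

\medskip\noindent
{\bf Lemma 4.} {\it There is a tile $T$ with ${\bf v}\in\partial(T)$ and ${\bf w}\in int(T)$.}

\medskip\noindent
{\bf Proof.} {\it Step 1: finding $T$.} Through $\pi({\bf v})$ draw the $m$ lines parallel to the sides of $\pi(P)$. They form $2m$ rays, which cut the plane into $2m$ cells. Near ${\bf v}$, a tile having ${\bf v}$ on its boundary is the cylinder over a {\it sector} made of consecutive cells. The sector has $m$ cells if $\pi({\bf v})$ lies inside a side of the projected tile. It has $m-1$ cells if $\pi({\bf v})$ is a vertex, because each exterior angle of the polygon is one cell. Label the rays $R_j$ in circular order, with $R_{j+2m}=R_j$, so that $R_0$ passes through $\pi({\bf w})$ and the sector of $P$ runs from $R_0$ to $R_{m-1}$.

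Every other tile either contains or misses a neighborhood of ${\bf v}$. Since the multiplicity is $k$ on both sides of each ray, as many sectors begin at a ray as end there. Thus the sector of $P$ is followed by a sector from $R_{m-1}$ to some $R_a$, and this one by a sector from $R_a$ to some $R_b$, where the index increases by $m-1$ or $m$ each time. As $m\ge 4$,
$$a\le 2m-1<2m<3(m-1)\le b.$$
Therefore $R_{2m}=R_0$ passes through the interior of the third sector. Let $T$ be the tile to which this sector belongs. Then ${\bf v}\in\partial(T)$, and
$$C=R_0\cap\pi(T)$$
is a chord of $\pi(T)$ which starts at $\pi({\bf v})$ and lies, apart from its endpoints, in the interior of $\pi(T)$.

\smallskip\noindent
{\it Step 2: ${\bf w}$ is interior to $T$.} By (A), there is a vector ${\bf t}$ with ${\bf v}\in F+{\bf t}\subset T$. The segment $\pi(F+{\bf t})$ is parallel to $C$ and contains $\pi({\bf v})$, so it lies in $C$ and starts at $\pi({\bf v})$. This means that ${\bf v}\in G+{\bf t}$, and hence
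$${\bf w}\in G+{\bf g}+{\bf t}\subset T.$$

The length of a chord of $\pi(T)$ parallel to $C$ is a concave function of its position. It equals $\|\pi({\bf g})\|$ at the two extreme positions, where the chord is a side. It is not constant, since $\pi(T)$ is not a parallelogram. So $C$ is strictly longer than $\|\pi({\bf g})\|$, and $\pi({\bf w})$ is interior to $\pi(T)$. Since ${\bf w}$ is a regular point of $T$, we get ${\bf w}\in int(T)$. \hfill{$\Box$}

\medskip\noindent
{\bf Proof of Theorem 1.} Let $P+X$ be a twofold translative tiling, with ${\bf o}\in X$. By Lemma 1, $P$ is a zonotope. Suppose that it has a belt of at least eight facets, and choose $F$, ${\bf v}$ and ${\bf w}$ as above. The roles of ${\bf v}$ and ${\bf w}$ are symmetric, so Lemma 4 gives tiles $T$ and $T'$ with
$${\bf v}\in\partial(T),\quad {\bf w}\in int(T),\qquad {\bf w}\in\partial(T'),\quad {\bf v}\in int(T').$$
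In particular, $T\ne T'$. By convexity, the midpoint ${\bf c}$ of ${\bf v}$ and ${\bf w}$ is interior to both $T$ and $T'$. It also lies in $F\subset\partial(P)$, so neither of these tiles is $P$. The points of $int(P)$ close to ${\bf c}$ are therefore interior to three different tiles, which is impossible in a twofold tiling.

Hence every belt of $P$ has four or six facets, and Lemmas 2 and 3 complete the proof. \hfill{$\Box$}

\medskip\noindent
{\bf Remark 2.} The same argument applies to a zonotope in $\mathbb{E}^n$, with $(n-2)$-dimensional faces in place of edges; almost every point of such a face is regular. Since the criterion of Venkov and McMullen holds in every dimension, a zonotope which is a twofold translative tile in $\mathbb{E}^n$ is a parallelohedron. For $n\ge 4$ a tile need not be a zonotope, so this does not settle the general statement claimed in \cite{sria}.

\begin{thebibliography}{99}

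\bibitem{fedo} E. S. Fedorov, Elements of the study of figures, {\it Zap. Mineral. Imper. S. Petersburgskogo Ob\v{s}\v{c}.} {\bf 21} (1885), 1--279.

\bibitem{grs} N. Gravin, S. Robins and D. Shiryaev, Translational tilings by a polytope, with multiplicity, {\it Combinatorica} {\bf 32} (2012), 629--649.

\bibitem{hysz} M. Han, Q. Yang, K. Sriamorn and C. Zong, Twofold translative tiles in three-dimensional space, arXiv:2106.15388.

\bibitem{hsyz34} M. Han, K. Sriamorn, Q. Yang and C. Zong, The three and fourfold translative tiles in three-dimensional space, arXiv:2109.07116.

\bibitem{hsyz5} M. Han, K. Sriamorn, Q. Yang and C. Zong, Characterization of the three-dimensional fivefold translative tiles, arXiv:2307.07824.

\bibitem{liu} B. Liu, Periodic structure of translational multi-tilings in the plane, {\it Amer. J. Math.} {\bf 143} (2021); arXiv:1809.03440.

\bibitem{mcmu} P. McMullen, Convex bodies which tile space by translation, {\it Mathematika} {\bf 27} (1980), 113--121.

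\bibitem{sria} K. Sriamorn, Twofold translative tilings with convex bodies, arXiv:1601.04312.

\bibitem{venk} B. A. Venkov, On a class of Euclidean polytopes, {\it Vestnik Leningrad Univ. Ser. Mat. Fiz. Him.} {\bf 9} (1954), 11--31.

\bibitem{yz} Q. Yang and C. Zong, Multiple translative tilings in Euclidean spaces, arXiv:1711.02514.

\end{thebibliography}

\end{document}
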